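\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem*{informaltheorem}{Informal theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\title{Optimal communication and entanglement for source coding\\
under a balanced-difference promise over any finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knowing the least communication that a task requires leaves open how much
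entanglement is needed to reach it. We determine both quantities for zero-error
source coding with two candidates whose coordinatewise quotient is balanced.
The words have length \(n=q\ell\) over an arbitrary finite group \(G\) of order
\(q\). Two messages are optimal if \(\ell\) is odd and \(G\) has a nontrivial
cyclic Sylow \(2\)-subgroup. In every other case exactly \(n\) messages are
needed. This extends a theorem of Zeiss from cyclic groups to all finite
groups. We also show that optimal codes are rigid. If \(\ell=1\) or
\(n\in\{4,8\}\), the optimum is attained without entanglement. Otherwise, the
least local dimension of an optimal \(n\)-message code is exactly \(n\,m(G)\),
and the least entanglement is \(\log_2(n\,m(G))\) ebits, where \(m(G)\) is the
smallest degree of a nontrivial irreducible representation. The same values
hold for the graph-coloring game. For cyclic groups this answers Zeiss's
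questions on local dimension and entanglement, and for Hadamard graphs it
replaces a dimension bound of order \(n\) by the exact value \(n\).
\end{abstract}

\section{Introduction and main result}\label{sec:intro}

How much entanglement does a communication-optimal protocol need, and how much
freedom is there in building one? We answer these questions for a family of
zero-error source-coding tasks.

Fix a finite group \(G\) of order \(q\geq2\) and an integer \(\ell\geq1\), and
put \(n=q\ell\). A word in \(G^n\) is \emph{balanced} if it contains every
element of \(G\) exactly \(\ell\) times. Bob holds an unordered pair
\(\{u,v\}\) of words such that \(u^{-1}v=(u_j^{-1}v_j)_j\) is balanced. Alice
holds one of the two words and knows nothing else about the pair. They share a
finite-dimensional state prepared before the inputs arrive, and may use any
local POVMs. After one classical message from Alice, Bob must name her word
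with certainty. A protocol that does so on all allowed inputs is
\emph{perfect}.

For \(G=\Z_q\), Zeiss~\cite{zeiss} proved that the least number of messages is
\(n\) if \((q-1)\ell\) is even, and two otherwise. The known \(n\)-message
protocol uses a maximally entangled state of local dimension \(n\). That paper
asks for the least dimension and the least entanglement that still allow \(n\)
messages, both for source codes and for quantum
colorings~\cite[Sec.~8]{zeiss}.

\begin{question}
How many messages are needed over an arbitrary finite group, and what is the
smallest entangled state with which this number can be attained?
\end{question}

We say that \((G,\ell)\) has \emph{odd parity} if \(\ell\) is odd and the Sylow
\(2\)-subgroups of \(G\) are nontrivial and cyclic, and \emph{even parity}
otherwise. For \(\Z_q\) this is the parity of \((q-1)\ell\). Let \(m(G)\) be the
least degree of a nontrivial irreducible complex representation of \(G\). It
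equals one unless \(G\) is its own commutator subgroup.

\begin{informaltheorem}[Optimal communication and entanglement]
For every \(G\) and \(\ell\), the optimal number of messages and the least
resources that attain it are as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
Parameters & Messages & Local dimension & Ebits\\
\hline
Odd parity & \(2\) & \(1\) & \(0\)\\
Even parity, \(\ell=1\) or \(n\in\{4,8\}\) & \(n\) & \(1\) & \(0\)\\
Even parity, all other cases & \(n\) & \(n\,m(G)\) & \(\log_2(n\,m(G))\)\\
\hline
\end{tabular}
\end{center}
The table also holds for the graph-coloring game, with colors in place of
messages.
\end{informaltheorem}

Theorem~\ref{thm:coding} and Corollaries~\ref{cor:cost}
and~\ref{cor:coloring} are the formal statements. The last row comes from a
structure theorem, Theorem~\ref{thm:rigid}, which describes Bob's conditional
states in every optimal protocol. For example, at length \(120\) the groups
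\(\Z_{60}\) and \(A_5\) both require \(120\) messages. The least local dimension
is \(120\) for the first group and \(360\) for the second.

\subsection{Previous work}

Bri\"et et al.~\cite{bblps} developed entanglement-assisted zero-error source
coding, and Cameron et al.~\cite{cmnsw} studied the quantum chromatic number.
Our protocol is the Fourier construction of these papers with matrix entries.
Our message bound is the usual Hoffman-type argument; see~\cite{ew} and
\cite[Lemma~2.5]{zeiss}.

Cao et al.~\cite{cao} considered generalized Hadamard graphs over abelian
groups. They found the quantum chromatic number for \(\Z_q\) at large
even-parity lengths, and for the additive group of \(\mathbb F_q\) when \(n\) is
a prime power. Zeiss~\cite[Theorem~2.6]{zeiss} settled the cyclic case: for
\((q-1)\ell\) even, the least eigenvalue is \(-1/(n-1)\) times the degree. The
switching argument of that paper is an ingredient here. We restate it for
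abelian groups in Lemma~\ref{lem:switch}, and then carry it over to
matrix-valued Fourier coefficients.

For \(\ell=1\), these coefficients appear in work of Eberhard, Manners, and
Mrazovi\'c~\cite{emm} on the Hall--Paige conjecture, and even parity is the
Hall--Paige condition~\cite{hp}. The recursion in the first half of
Lemma~\ref{lem:long} is theirs. They use such estimates to count complete
mappings of large groups, whereas we need the sharp constant at every length.

The known results on resources concern \(G=\Z_2\).
Man\v{c}inska~\cite[Theorem~2]{man} proved that a perfect \(n\)-coloring
strategy for the Hadamard graph needs local dimension at least a constant
multiple of \(n\). Godsil and Newman~\cite[Theorem~7.1]{gn} proved that this
graph has classical chromatic number \(n\) exactly when \(n\in\{1,2,4,8\}\).
Corollary~\ref{cor:coloring} makes the first result exact and extends the
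second to all groups. Lalonde~\cite{lal} characterized quantum \(n\)-colorings
of the whole sphere \(S^{n-1}\), where far more orthogonality relations are
available. Equality in operator versions of the ratio bound was used by Ciardo
et al.~\cite{chjkm} to prove commutation results for other graphs.

\paragraph{Structure of the paper.}
Section~\ref{sec:graph} states the spectral theorem, and
Sections~\ref{sec:fourier}--\ref{sec:spectral} prove it.
Section~\ref{sec:coding} determines the number of messages.
Section~\ref{sec:rigid} proves rigidity, Section~\ref{sec:coloring} treats the
coloring game, and Section~\ref{sec:discussion} lists open problems.

\section{From source coding to graph spectra}\label{sec:graph}

Let \(S\subset G^n\) be the set of balanced words and \(D=|S|\). The graph
\(\Omega=\Omega_n^{(G)}\) has vertex set \(G^n\), with \(u\sim v\) when
\(u^{-1}v\in S\). Its edges are Bob's possible pairs. Since \(S=S^{-1}\), it is
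undirected and \(D\)-regular, and left translations are automorphisms.
Expectations are uniform unless stated otherwise, and \(s\) always denotes a
balanced word. We write
\[
 \theta=\frac1{n-1}.
\]
A \emph{linear character} is a one-dimensional representation \(\lambda\) of
\(G\). It defines a character \(\Lambda_\lambda(x)=\lambda(x_1\cdots x_n)\) of
\(G^n\).

\begin{lemma}[Parity]\label{lem:parity}
In even parity, every \(\Lambda_\lambda\) equals \(1\) on \(S\). In odd parity,
some \(\Lambda_\lambda\) equals \(-1\) on \(S\), and \(\Omega\) is bipartite.
\end{lemma}
\begin{proof}
If \(\lambda\) has order \(r\), each \(r\)-th root of unity occurs \(n/r\) times
among the \(\lambda(s_j)\). Hence \(\Lambda_\lambda(s)=(-1)^{(r-1)n/r}\). If this
is \(-1\), then \(r\) is even while \(\ell\) and \(|\ker\lambda|\) are odd. A
Sylow \(2\)-subgroup is then nontrivial and embeds in the cyclic image of
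\(\lambda\), so the parity is odd.

Conversely, a cyclic Sylow \(2\)-subgroup is a quotient of \(G\), by Burnside's
normal complement theorem. In odd parity, a faithful character of this quotient
gives \(\Lambda_\lambda(s)=-1\). The words with
\(\arg\Lambda_\lambda(x)\in[0,\pi)\) then form one side of a bipartition.
\end{proof}

By this lemma, even parity passes to quotients of \(G\) at the same length
\(n\).

\begin{theorem}[Least eigenvalue and its eigenspace]\label{thm:spectral}
In even parity, the least adjacency eigenvalue of \(\Omega\) is \(-D/(n-1)\). If
moreover \(n\geq9\) or \((G,n)=(\Z_3,6)\), its eigenspace is spanned by the
functions
\begin{equation}\label{eq:eigen}
 x\longmapsto\Lambda_\lambda(x)\,f(x_ix_j^{-1}),
\end{equation}
where \(\lambda\) is a linear character, \(i\ne j\), and \(f:G\to\C\) has mean
zero.
\end{theorem}

The first assertion will give the number of messages, and the second will give
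rigidity.

\section{From the graph spectrum to operator norms}\label{sec:fourier}

Sections~\ref{sec:fourier}--\ref{sec:spectral} assume even parity. Fix one
unitary irreducible representation of \(G\) from each equivalence class. For a
tuple \(\bpi=(\pi_1,\dots,\pi_n)\) of these, put
\[
 \bpi(x)=\pi_1(x_1)\otimes\cdots\otimes\pi_n(x_n),
 \qquad M=M(\bpi)=\E_s\,\bpi(s).
\]
The operator \(M\) is Hermitian. The functions
\(x\mapsto\langle\eta,\bpi(x)\xi\rangle\) span \(\C^{G^n}\), and averaging over
neighbors replaces \(\xi\) by \(M\xi\). The adjacency eigenvalues are therefore
\(D\) times the eigenvalues of the operators \(M(\bpi)\).

Multiplying all \(\pi_j\) by one linear character does not change \(M\), by
Lemma~\ref{lem:parity}. Neither does passing to a quotient of \(G\) through which
all \(\pi_j\) factor. Call \(\bpi\) \emph{near-constant} if at least \(n-2\) of
its entries equal the same linear character.

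\begin{lemma}[Near-constant tuples]\label{lem:near}
For near-constant \(\bpi\), the eigenvalues of \(M\) lie in \(\{1,0,-\theta\}\).
The eigenfunctions for \(-\theta\) that arise from these tuples have the same
span as the functions~\eqref{eq:eigen}.
\end{lemma}
\begin{proof}
After a twist and a reordering, \(\pi_3,\dots,\pi_n\) are trivial. The pair
\((s_1,s_2)\) equals \((g,h)\) with probability
\(\ell(\ell-\delta_{gh})/(n(n-1))\), so
\[
 M=n\theta\,\bigl(\E_g\pi_1(g)\bigr)\otimes\bigl(\E_h\pi_2(h)\bigr)
   -\theta\,\E_g\,\pi_1(g)\otimes\pi_2(g).
\]
This is \(1\) if \(\pi_1,\pi_2\) are both trivial. Otherwise it is \(-\theta\)
times the projection onto the vectors fixed by all \(\pi_1(g)\otimes\pi_2(g)\).
For such a vector \(\xi\), the function \(\langle\eta,\bpi(x)\xi\rangle\) depends
only on \(x_1x_2^{-1}\) and has mean zero. Conversely, \(s_is_j^{-1}\) equals
\(t\) with probability \(n\theta/q-\theta\delta_{t,1}\). Hence
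each function~\eqref{eq:eigen} is an eigenfunction for \(-\theta\), and it
involves only near-constant tuples.
\end{proof}

Theorem~\ref{thm:spectral} thus follows from the next statement.

\begin{proposition}[Uniform bound]\label{prop:norm}
If \(\bpi\) is not near-constant, then \(M\succeq-\theta I\). If moreover
\(n\geq9\) or \((G,n)=(\Z_3,6)\), then \(\|M\|<\theta\).
\end{proposition}

The two parts must be separated. For the nonabelian groups of order eight, we
will find a tuple with \(\|M\|=1/5>\theta\).

\section{A switching bound along normal subgroups}\label{sec:switch}

\subsection{Abelian groups}

Let \(N\) be an abelian group with dual \(\widehat N\), and let
\(\alpha\in\widehat N^{\,n'}\), where \(|N|\) divides \(n'\). No parity
assumption is made on \((N,n')\). The group \(\widehat N\) acts on the first
factor of \(X=\widehat N\times\{1,\dots,n'/|N|\}\). An \emph{arrangement} is a map
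\(w:X\to\widehat N\) that takes each letter as often as \(\alpha\) does. It is
\emph{valid} if \(u\mapsto w(u)u\) permutes \(X\). Let \(\nu(\alpha)\) be the
fraction of valid arrangements, and put
\[
 \mu(\alpha)=\E_h\prod_j\alpha_j(h_j),
\]
with \(h\) balanced in \(N^{n'}\). The following lemma adapts the proofs
of~\cite[Secs.~3--4]{zeiss}.

\begin{lemma}[Switching]\label{lem:switch}
The following hold.
\begin{enumerate}
\item[(i)] \(|\mu(\alpha)|\leq\nu(\alpha)\).
\item[(ii)] If a letter occurs exactly \(n'-1\) times, then \(\nu(\alpha)=0\).
\item[(iii)] If a letter occurs exactly \(k\) times, then
\(\nu(\alpha)\leq2/(k(n'-k)+2)\).
\item[(iv)] If \(d\) pairs \(i<j\) have \(\alpha_i\ne\alpha_j\), then
\(\nu(\alpha)\leq4/(d+4)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(L_\gamma\) be the permutation matrix of \(\gamma\in\widehat N\) on \(X\).
Diagonalizing these matrices gives
\begin{equation}\label{eq:det}
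 \det\sum_\gamma z_\gamma L_\gamma
 =\prod_{g\in N}\Bigl(\sum_\gamma z_\gamma\gamma(g)\Bigr)^{n'/|N|}.
\end{equation}
On the right, the coefficient of \(\prod_jz_{\alpha_j}\) is \(\mu(\alpha)\) times
the number of arrangements. On the left, it is a signed count of the valid
ones. This proves~(i). The letters of a valid arrangement have product \(1\),
and \(\gamma^{n'}=1\) for all \(\gamma\). This proves~(ii).

Take a valid \(w\), and swap the letters \(\beta=w(u)\ne\gamma=w(v)\). The new
targets \(\gamma u,\beta v\) differ from both old targets \(\beta u,\gamma v\).
So each is also the target of a position outside \(\{u,v\}\). The new map has
either two fibers of size two, one containing \(u\) and the other \(v\), or one
fiber of size three containing both. Its other fibers have size at most one.

Thus every such swap destroys validity, and each invalid arrangement arises
from at most four swaps. The letters on a fiber are distinct, so at most two of
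these swaps move a prescribed letter. If there are \(V\) valid and \(V'\) invalid
arrangements, double counting gives \(k(n'-k)V\leq2V'\) and \(dV\leq4V'\).
\end{proof}

For \(n'=n\geq9\) and nonconstant \(\alpha\), we obtain
\begin{equation}\label{eq:strict}
 \nu(\alpha)\leq\theta,\quad
 \text{with strict inequality unless a letter occurs exactly \(n-2\) times.}
\end{equation}
Indeed, (ii) and (iii) cover any letter with multiplicity between \(3\) and
\(n-1\). If all multiplicities are at most two, then
\(d\geq n(n-2)/2>4(n-2)\), and (iv) applies.

\subsection{Conditioning on cosets}

Let \(N\) be a normal subgroup of \(G\) with coset representatives
\(t_1=1,t_2,\dots,t_b\). Write \(s_j=t_{c_j}h_j\) with \(h_j\in N\). The pattern
\(c=(c_j)\) splits the positions into \(b\) blocks of size \(n/b\). Given \(c\),
the restrictions of \(h\) to the blocks are independent balanced words over
\(N\). Therefore
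\begin{equation}\label{eq:cosets}
 M=\E_c\,U_cT_c,\qquad
 U_c=\bpi(t_{c_1},\dots,t_{c_n}),\qquad T_c=\E[\bpi(h)\mid c].
\end{equation}
If \(N\) is abelian, the representation space is an orthogonal sum of
\emph{weight spaces}, on which \(N^n\) acts by characters
\(\alpha\in\widehat N^n\). Let \(\xi_\alpha\) be the corresponding components of
a vector \(\xi\).

\begin{lemma}[Weight bound]\label{lem:weight}
For abelian normal \(N\), we have
\(|\langle\xi,M\xi\rangle|\leq\sum_\alpha\nu(\alpha)\|\xi_\alpha\|^2\).
\end{lemma}
\begin{proof}
On the weight \(\alpha\), the Hermitian operator \(T_c\) is the product of
\(\mu(\alpha|_B)\) over the blocks \(B\). Conjugation by \(U_c\) applies a single
automorphism of \(N\) on each block. This preserves the law of \(h\), so \(U_c\)
commutes with \(T_c\), and
\[
 |\langle\xi,U_cT_c\xi\rangle|\leq\langle\xi,|T_c|\xi\rangle
 \leq\sum_\alpha\|\xi_\alpha\|^2\prod_B\nu(\alpha|_B).
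\]
A uniform arrangement of \(\alpha\) can be sampled by choosing \(c\) and then
arranging each block separately. It is valid exactly when every block is.
Hence \(\E_c\prod_B\nu(\alpha|_B)=\nu(\alpha)\).
\end{proof}

We will use Clifford's theorem in the following form: the characters of an
abelian normal subgroup that occur in an irreducible representation form one
orbit under conjugation by \(G\). Say that an abelian normal subgroup \(N\)
\emph{separates} \(\bpi\) unless all \(\pi_j|_N\) are multiples of one and the
same character.

\begin{lemma}[Separated tuples]\label{lem:separated}
Let \(n\geq9\). If \(\bpi\) is not near-constant and some \(N\) separates it, then
\(\|M\|<\theta\).
\end{lemma}
\begin{proof}
\emph{Case 1: at least \(n-2\) of the \(\pi_j|_N\) are multiples of one character
\(\gamma\).}
Then \(\gamma\) is \(G\)-invariant, so it does not occur in the remaining
\(\pi_j\). If only one remains, then \(M=0\) by Lemmas~\ref{lem:switch}(ii)
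and~\ref{lem:weight}. So suppose that \(\pi_1\) and \(\pi_2\) remain.

If \(c_1\ne c_2\), then \(T_c=0\) by Lemma~\ref{lem:switch}(i) and (ii). If
\(c_1=c_2\), the calculation in Lemma~\ref{lem:near} gives
\(T_c=\pm\Pi/(n/b-1)\). Here \(\Pi\) projects onto the weights with
\(\alpha_1\alpha_2=\gamma^2\), and the sign does not depend on \(c\). The event
\(c_1=c_2\) has probability \((n/b-1)\theta\), so
\[
 M=\pm\theta\,\E[U_c\mid c_1=c_2]\,\Pi .
\]
Suppose \(\|M\|=\theta\). By strict convexity of the norm, there is a unit vector
\(\eta\) such that \(U_c\eta\) is the same for all \(c\) with \(c_1=c_2\).

Since \(\bpi\) is not near-constant, there are distinct \(i,j\geq3\) such that
\(\pi_i,\pi_j\) are not the same linear character. By Schur orthogonality,
\(\E_t\,\pi_i(t)\otimes\pi_j(t^{-1})\) is either zero or the swap divided by
\(\dim\pi_i\geq2\). So \(\pi_i(t)\otimes\pi_j(t^{-1})\) moves \(\eta\) for some
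\(t\). This operator depends only on \(tN\), so we can take \(t=t_r\) with
\(r\ne1\).

Choose \(c\) with \(c_1=c_2\), \(c_i=1\), and \(c_j=r\). This is possible because
either the blocks have size at least three, or they have size two and
\(b\geq5\). Exchanging \(c_i\) and \(c_j\) gives a pattern \(c'\) with
\(U_c^{-1}U_{c'}=\pi_i(t)\otimes\pi_j(t^{-1})\), a contradiction.

\emph{Case 2: there is no such character.}
Call a weight that occurs in \(\bpi\) \emph{heavy} if some letter \(\gamma\)
fills at least \(n-2\) of its positions. By Clifford's theorem, the orbit \(O\)
of this letter has size \(o\geq2\). The operator \(\bpi(s)\) conjugates the
\(j\)-th letter of a weight by \(s_j\). Since \(s\) is balanced, it sends a heavy
weight to one in which each letter occurs at most \(n/o+2<n-2\) times. Thus
\begin{equation}\label{eq:heavy}
 \langle\xi,M\xi\rangle=0\quad\text{if \(\xi\) is supported on heavy weights.}
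\end{equation}
If no constant weight occurs, Lemma~\ref{lem:weight}, \eqref{eq:strict},
and~\eqref{eq:heavy} give \(|\langle\xi,M\xi\rangle|<\theta\) for every unit
vector \(\xi\), as required.

Suppose that a constant weight occurs. Then all weights lie in \(O^n\), and
\(G\) is nonabelian. It follows that \(n\geq12\), since the dihedral group of
order ten has odd parity at \(n=10\). We have \(o\leq|N|\) and \(o\leq b\), so
\(o^2\leq n\). Hence \(k=n/o\) satisfies \(4\leq k\leq n/2\). Call a weight
\emph{flat} if it contains every letter of \(O\) exactly \(k\) times. There are
\(W=n!/(k!)^o\) flat weights, and Lemma~\ref{lem:switch}(iii) gives
\begin{equation}\label{eq:flat}
 \nu(\alpha)\leq\frac1{2n-7}<\frac{2\theta}3\qquad\text{for flat }\alpha .
\end{equation}

Let \(\xi_0\) and \(\xi_1\) be the parts of \(\xi\) on constant and flat weights.
A random \(\bpi(s)\) sends each of the \(o\) constant weights to a uniformly
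random flat weight. So \(M\xi_0\) is supported on flat weights, and each
component has norm at most \(\sqrt o\,\|\xi_0\|/W\). This gives
\(\|M\xi_0\|^2\leq(o/W)\|\xi_0\|^2\). Now
\[
 \frac Wo\geq\binom{n-1}5\quad(o=2),\qquad
 \frac Wo\geq\binom{n-1}{k-1}\binom{2k}k\geq70\binom{n-1}3\quad(o\geq3).
\]
Both bounds exceed \(3(n-1)^2\) for \(n\geq12\). Thus \(o/W=\theta'\theta/3\) with
\(\theta'<\theta\). Applying Lemma~\ref{lem:weight} to \(\xi-\xi_0\), we get
\begin{align*}
 |\langle\xi,M\xi\rangle|
 &\leq2\sqrt{\theta'\theta/3}\,\|\xi_0\|\,\|\xi_1\|
   +\sum_{\alpha\text{ nonconstant}}\nu(\alpha)\|\xi_\alpha\|^2\\
 &\leq\theta'\|\xi_0\|^2+\frac\theta3\|\xi_1\|^2
   +\sum_{\alpha\text{ nonconstant}}\nu(\alpha)\|\xi_\alpha\|^2 .
\end{align*}
By~\eqref{eq:strict} and~\eqref{eq:flat}, this is less than \(\theta\|\xi\|^2\)
unless \(\xi\) is supported on heavy weights. In that case~\eqref{eq:heavy}
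applies.
\end{proof}

\begin{lemma}[Groups of order eight]\label{lem:eight}
Let \(G\) be nonabelian of order \(8\), let \(n=8\), and let every \(\pi_j\) be the
two-dimensional irreducible representation \(\pi\). Then
\(-\frac17I\preceq M\preceq\frac15I\).
\end{lemma}
\begin{proof}
We can take \(\pi(G)=\{Z^r,Z^rJ:0\leq r<4\}\), where
\(Z=\operatorname{diag}(i,-i)\) and
\(J=\bigl(\begin{smallmatrix}0&1\\\pm1&0\end{smallmatrix}\bigr)\). The operator
\(M\) commutes with permutations of the tensor factors. So it preserves the
symmetric subspace and its orthogonal complement. For \(N=\langle Z\rangle\), the
two constant weight spaces lie in the symmetric subspace. On the complement,
Lemmas~\ref{lem:switch} and~\ref{lem:weight} therefore give \(\|M\|\leq1/7\).

For \(u=(X,Y)^{\mathsf T}\) and \(v=(a,b)^{\mathsf T}\), we compute
\[
 (u^{\otimes8})^{\mathsf T}Mv^{\otimes8}=\prod_{g\in G}u^{\mathsf T}\pi(g)v
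 =\bigl[a^2b^2(X^4+Y^4)-X^2Y^2(a^4+b^4)\bigr]^2 .
\]
Use the orthonormal basis of the symmetric subspace in which
\(v^{\otimes8}=\sum_r\binom8r^{1/2}a^{8-r}b^r|r\rangle\). The nonzero entries of
\(M\) are
\[
 M_{04}=M_{40}=M_{84}=M_{48}=\frac1{\sqrt{70}},\qquad M_{44}=\frac4{70},\qquad
 M_{rr'}=-\frac1{14}\quad(r,r'\in\{2,6\}).
\]
The last block has eigenvalues \(0\) and \(-1/7\). The other nonzero eigenvalues
solve \(70y^2-4y-2=0\), so they are \(1/5\) and \(-1/7\).
\end{proof}

\section{The least adjacency eigenvalue}\label{sec:spectral}

A separating subgroup need not exist, for example when \(G\) is nonabelian and
simple. For long words we use a different estimate.

\begin{lemma}[Long words]\label{lem:long}
If \(n\geq48\) and \(\bpi\) is not near-constant, then \(\|M\|<\theta\).
\end{lemma}
\begin{proof}
\emph{Case 1: some linear character occurs at least \(n/2\) times.}
After a twist, exactly \(p\) entries are nontrivial, with \(3\leq p\leq n/2\). We
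use the recursion of~\cite[Sec.~5]{emm}. Let \(u_p\) be the largest value of
\(\|M\|\) among tuples with exactly \(p\) nontrivial entries. Then \(u_1=0\) and
\(u_2\leq\theta\) by the calculation in Lemma~\ref{lem:near}. If
\(\pi_1,\dots,\pi_p\) are the nontrivial entries, then
\[
 \E[\pi_p(s_p)\mid s_1,\dots,s_{p-1}]=-\frac1{n-p+1}\sum_{i<p}\pi_p(s_i).
\]
Decomposing each \(\pi_i\otimes\pi_p\) into irreducibles gives
\(u_p\leq\frac{p-1}{n-p+1}\max(u_{p-1},u_{p-2})\). The factor is less than one for
\(p\leq n/2\), so \(u_p<\theta\) by induction.

\emph{Case 2: every linear character occurs fewer than \(n/2\) times.}
Reorder the entries so that no two consecutive ones are the same linear
character. To do so, list equal entries together, and fill first the odd and
then the even positions. Put \(k=\lfloor n/2\rfloor\) and
\[
 F(g_1,\dots,g_k)=\frac1{k!}\sum_{\tau\in\mathfrak S_k}
   \bigotimes_{j=1}^k\pi_j(g_{\tau(j)}).
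\]
Define \(F'\) in the same way from \(\pi_{k+1},\dots,\pi_{2k}\). The law of \(s\) is
invariant under permutations of positions. So \(M\) is the mean of
\(F(s_1,\dots,s_k)\otimes F'(s_{k+1},\dots,s_{2k})\), with an extra unitary
factor if \(n\) is odd. By Cauchy--Schwarz,
\[
 \|M\|^2\leq\|\E_sF^*F\|\;\|\E_sF'F'^*\| .
\]
Since \(S=S^{-1}\), we have \(\E_sF'F'^*=\E_sF'^*F'\). The two norms can thus be
bounded in the same way.

Each value of \((s_1,\dots,s_k)\) has probability at most \(\kappa q^{-k}\), where
\(\kappa=\prod_{i<k}(1-i/n)^{-1}\). Comparison with an integral gives
\[
 \log\kappa\leq-k\int_0^1\log(1-y/2)\,dy=k(1-\log2).
\]
For independent uniform \(g_1,\dots,g_k\in G\), it follows that
\[
 \E_sF^*F\preceq(e/2)^k\,\E_gF^*F
 =\frac{(e/2)^k}{k!}\sum_{\tau\in\mathfrak S_k}
   \E_g\bigotimes_{j=1}^k\pi_j(g_j^{-1}g_{\tau(j)}).
\]
By Schur orthogonality, a cycle of \(\tau\) of length \(r\) contributes zero
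unless its positions all carry the same \(\pi\). In that case it contributes
\((\dim\pi)^{1-r}\) times a cyclic permutation of tensor factors. We now use
\[
 \sum_{\tau\in\mathfrak S_r}d^{\,\mathrm{cycles}(\tau)-r}=\prod_{i<r}(1+i/d).
\]
It shows that the sum over \(\mathfrak S_k\) has norm at most
\(\prod_{j\leq k}(1+p_j/\dim\pi_j)\), where \(p_j\) counts the \(i<j\) with
\(\pi_i=\pi_j\). We have \(p_j/\dim\pi_j\leq(j-1)/2\): for linear \(\pi_j\) this
follows from the ordering, and otherwise \(\dim\pi_j\geq2\). The product is
therefore at most \((k+1)!/2^k\). For \(k\geq24\), we conclude that
\[
 \|M\|\leq(k+1)(e/4)^k\leq(k+1)2^{-k/2}<\frac1{2k}\leq\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
Lemma~\ref{lem:long} covers \(n\geq48\).

\emph{The range \(9\leq n<48\).}
Passing to a quotient, assume that the kernels of the \(\pi_j\) intersect
trivially. By Lemma~\ref{lem:separated}, we may assume that no abelian normal
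subgroup separates \(\bpi\). Then every such subgroup acts by scalars in all
\(\pi_j\), and hence is central. Also \(G\) is nonabelian, since otherwise \(G\)
itself would separate \(\bpi\).

We use three standard facts. Groups of order less than \(60\) are solvable. In a
solvable group, the Fitting subgroup \(H\), that is, the largest nilpotent normal
subgroup, contains its centralizer. In a nilpotent group, a maximal abelian
normal subgroup is its own centralizer. They show that \(H\) is nonabelian and
that \(G\) is not nilpotent.

Thus \(H\) is a nonabelian nilpotent group of order at most \(23\), so
\(|H|\in\{8,16\}\). As \(G\) is not a \(2\)-group, we must have \(|H|=8\), index
\(b\in\{3,5\}\), and \(n=8b\). The center of \(H\) is normal in \(G\), so it acts
by the same nontrivial character in all \(\pi_j\). Every \(\pi_j|_H\) is therefore
a multiple of the two-dimensional irreducible representation of \(H\).
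Apply~\eqref{eq:cosets} with \(N=H\), and Lemma~\ref{lem:eight} on each block.
This gives \(\|M\|\leq5^{-b}<1/(8b-1)=\theta\).

\emph{The range \(n\leq8\).}
Suppose first that all \(\pi_j\) are linear. Passing to a quotient, assume that
\(G\) is abelian, so that \(M=\mu(\bpi)\). All multiplicities are at most \(n-3\).
If one is at least two, Lemma~\ref{lem:switch}(iii) gives \(|M|\leq\theta\).
Otherwise the characters are distinct and \(n=|G|\geq4\).
\begin{itemize}
\item For \(n\in\{7,8\}\), Lemma~\ref{lem:switch}(iv) gives \(|M|\leq\theta\).
\item For \(n=6\), the parity is odd.
\item For \(n=5\), the group is cyclic, and~\cite[Theorem~2.6]{zeiss} gives
\(M\geq-\theta\).
\item For \(n=4\), even parity forces \(G=\Z_2^2\). The coefficient of
\(\prod_\gamma z_\gamma\) in~\eqref{eq:det} is \(8\), so \(M=8/24>0\).
\end{itemize}

If some \(\pi_j\) is not linear, then \(G\) is nonabelian of order \(8\) and
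\(n=8\). When all entries are two-dimensional, Lemma~\ref{lem:eight} applies.
Otherwise take \(N\) to be the center. Its only weight is nonconstant, and
Lemmas~\ref{lem:switch} and~\ref{lem:weight} give \(\|M\|\leq1/7\).

Finally, let \((G,n)=(\Z_3,6)\). If a multiplicity equals three, then
\(|M|\leq2/11<\theta\). Otherwise the multiplicities are \((2,2,2)\). Here
\eqref{eq:det} is \((z_0^3+z_1^3+z_2^3-3z_0z_1z_2)^2\), which gives
\(M=9/90<\theta\).
\end{proof}

This completes the proof of Theorem~\ref{thm:spectral}.

\section{Zero-error source coding}\label{sec:coding}

Let \(\rho\) be Bob's reduced state, regarded as an operator on its support. Let
\(R_{x,a}\succeq0\) be his unnormalized state when Alice holds \(x\) and sends
\(a\). Then \(\sum_aR_{x,a}=\rho\). Bob can decode perfectly if and only if
\begin{equation}\label{eq:orth}
 R_{u,a}R_{v,a}=0\qquad\text{for all \(a\) and all }u\sim v;
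\end{equation}
see~\cite[Sec.~1.2]{bblps} or~\cite[Sec.~6]{zeiss}.

\begin{theorem}[Optimal number of messages]\label{thm:coding}
The least number of messages in a perfect protocol is \(2\) in odd parity and
\(n\) in even parity. A maximally entangled state of local dimension \(n\,m(G)\)
always allows \(n\) messages. The optimum is attained by a deterministic
classical code in odd parity, and also if \(\ell=1\) or \(n\in\{4,8\}\).
\end{theorem}
\begin{proof}
\emph{1. The entangled protocol.}
Take a nontrivial irreducible \(\pi\) of degree \(m(G)\), and put
\(\zeta=e^{2\pi i/n}\). For \(a\in\Z_n\), define
\[
 V_{x,a}=\frac1{\sqrt n}\sum_{j=1}^n\zeta^{aj}|j\rangle\otimes\pi(x_j),
 \qquad Q_{x,a}=V_{x,a}V_{x,a}^* .
\]
The \(V_{x,a}\) are isometries, and \(\sum_aQ_{x,a}=I\). For \(u\sim v\), we have
\(V_{u,a}^*V_{v,a}=\E_g\pi(g)=0\). Alice measures \(\{Q_{x,a}^{\mathsf T}\}_a\) on
her half of the maximally entangled state and sends the outcome. Then
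\(R_{x,a}=Q_{x,a}/(n\,m(G))\), which satisfies~\eqref{eq:orth}.

\emph{2. The classical codes.}
In odd parity, Alice sends the side of the bipartition in
Lemma~\ref{lem:parity}. One message is never enough, since~\eqref{eq:orth} would
give \(\rho^2=0\). If \(\ell=1\), she sends \(x_1x_2^{-1}\). This changes along every
edge because \(s_1\ne s_2\).

If \(n\in\{4,8\}\), then \(G\) maps onto \(\Z_2\), and this map preserves edges. So
it suffices to treat \(\Z_2\), where \(n\)-colorings are known~\cite{gn}. For
\(n=4\), use \((x_1+x_2,x_1+x_3)\). For \(n=8\), the word \((x_j+x_8)_{j\leq7}\)
changes in exactly four places along an edge. Color it by the complementary
pair of Hamming codewords that contains its nearest codeword. Words of the same
color are at distance at most two or at least five.

\emph{3. The converse in even parity.}
Let \(G'\) be the commutator subgroup, and put
\[
 C=\{x\in G^n:x_1\cdots x_n\in G'\}.
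\]
This is the common kernel of the \(\Lambda_\lambda\). It contains \(S\), so no edge
leaves it. Consider a perfect \(k\)-message protocol, and let \(\bar R_a\) be the
mean of \(R_{x,a}\) over \(x\in C\). Apply Theorem~\ref{thm:spectral} to the entries
of \(R_{x,a}-\bar R_a\), extended by zero outside \(C\). With \(x\) uniform in \(C\),
this gives
\begin{equation}\label{eq:hoffman}
 0=\E_{x,s}\tr(R_{x,a}R_{xs,a})
 \geq\|\bar R_a\|_\HS^2-\theta\,\E_x\|R_{x,a}-\bar R_a\|_\HS^2 .
\end{equation}
Equivalently, \(n\|\bar R_a\|_\HS^2\leq\E_x\|R_{x,a}\|_\HS^2\). Hence
\begin{equation}\label{eq:chain}
 \frac nk\|\rho\|_\HS^2\leq n\sum_a\|\bar R_a\|_\HS^2
 \leq\E_x\sum_a\|R_{x,a}\|_\HS^2\leq\|\rho\|_\HS^2 .
\end{equation}
The first inequality is Cauchy--Schwarz, and the last uses
\(\tr(R_{x,a}R_{x,a'})\geq0\). Thus \(k\geq n\).
\end{proof}

\section{Rigidity and entanglement cost}\label{sec:rigid}

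Throughout this section the parity is even, \(\ell\geq2\), and
\(n\notin\{4,8\}\). Then \(n\geq9\) or \((G,n)=(\Z_3,6)\), so both parts of
Theorem~\ref{thm:spectral} apply.

\begin{theorem}[Structure of optimal protocols]\label{thm:rigid}
Consider a perfect \(n\)-message protocol and any message \(a\). The support of
\(\rho\) can be unitarily identified with \(\C^n\otimes\mathcal K\) so that
\[
 \rho=\frac{I_n}n\otimes\rho',\qquad
 R_{x,a}=\frac1{n^2}\sum_{i,j=1}^n|i\rangle\langle j|\otimes
   \rho'\,\pi(x_ix_j^{-1})\quad(x\in C).
\]
Here \(\pi\) is a unitary representation of \(G\) on \(\mathcal K\) with no nonzero
fixed vector, and \(\rho'\) is a state commuting with \(\pi\).
\end{theorem}

By translation, the same description holds on each coset of \(C\). The proof has
three stages. Equality in the spectral bound makes the conditional states
depend only on pairs of coordinates. The resulting identities then extend from
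\(C\) to all words. Finally, averaging over single coordinates produces a system
of matrix units.

\subsection{Equality in the spectral bound}

For \(k=n\), all inequalities in~\eqref{eq:hoffman} and~\eqref{eq:chain} are
equalities. First, \(\bar R_a=\rho/n\). Second, \(R_{x,a}R_{x,a'}=0\) for \(x\in C\)
and \(a\ne a'\). So \(R_{x,a}=\rho P_x\), where \(P_x\) is the support projection of
\(R_{x,a}\) and commutes with \(\rho\). Third, the entries of \(P_x-I/n\), extended
by zero, lie in the least eigenspace. Since \(\Lambda_\lambda=1\) on \(C\),
Theorem~\ref{thm:spectral} gives
\begin{equation}\label{eq:quadratic}
 nP_x=I+\sum_{i<j}B_{ij}(x_ix_j^{-1})\qquad(x\in C),
\end{equation}
where each operator-valued function \(B_{ij}\) on \(G\) has mean zero. Taking
Hermitian parts, we may assume that its values are Hermitian. Put
\(B_{ji}(t)=B_{ij}(t^{-1})\), and use~\eqref{eq:quadratic} to define \(P_x\) for all
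\(x\in G^n\). For \(x\in C\), we know that
\begin{equation}\label{eq:relations}
 P_x^2=P_x,\qquad P_{xs}P_x=0\quad(s\in S),\qquad \rho P_x=P_x\rho .
\end{equation}

\begin{lemma}[Four-term relation]\label{lem:four}
Suppose that \(P_{xs}P_x=0\) for all \(s\in S\). Write
\(b_{pr}(t)=B_{pr}(x_ptx_r^{-1})\). For distinct \(i,i',j,j'\) and all \(t\in G\),
\begin{equation}\label{eq:four}
 \bigl[b_{ij}(t)-b_{i'j}(t)-b_{ij'}(t)+b_{i'j'}(t)\bigr]P_x=0 .
\end{equation}
\end{lemma}
\begin{proof}
Call the left side \(\Phi(t)\); it has mean zero. Let \(g\ne g'\) and \(h\ne h'\).
Since \(\ell\geq2\), some balanced word has
\((s_i,s_{i'},s_j,s_{j'})=(g,g',h,h')\). Take the alternating sum of
\(nP_{xs}P_x=0\) over the four words obtained by optionally swapping
\(s_i,s_{i'}\) and optionally swapping \(s_j,s_{j'}\). Only the terms
of~\eqref{eq:quadratic} affected by both swaps survive, and we get
\[
 \Phi(gh^{-1})-\Phi(g'h^{-1})-\Phi(gh'^{-1})+\Phi(g'h'^{-1})=0 .
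\]
This also holds if \(g=g'\) or \(h=h'\). Averaging over \(g',h'\) gives \(\Phi=0\).
\end{proof}

\begin{lemma}[Extension]\label{lem:extend}
The relations~\eqref{eq:relations} hold for every \(x\in G^n\).
\end{lemma}
\begin{proof}
Call a function \emph{\(r\)-local} if it is a sum of functions of at most \(r\)
coordinates. Any \(n-1\) coordinates of a uniform element of \(C\) are independent
and uniform. So if \(f\) is \(r\)-local and \(2r<n\), then \(|f|^2\) has the same
mean on \(C\) as on \(G^n\). In particular, \(f\) vanishes everywhere if it
vanishes on \(C\). The relations~\eqref{eq:relations} are \(4\)-local in \(x\), which
settles \(n\geq9\).

Let \((G,n)=(\Z_3,6)\). It suffices to show that the relations are \(2\)-local.
With additive notation and \(\omega=e^{2\pi i/3}\), write
\(6P_x=I+\sum_{u\ne v}\omega^{x_u-x_v}A_{uv}\), where \(A_{vu}=A_{uv}^*\). Label
the positions \(i,i',j,j',k,l\) in any order. The coefficient of \(\omega^t\)
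in~\eqref{eq:four} gives, for \(x\in C\),
\[
 \Bigl(\sum_{p\in\{i,i'\},\,r\in\{j,j'\}}\pm\,\omega^{x_p-x_r}A_{pr}\Bigr)
 \Bigl(I+\sum_{u\ne v}\omega^{x_u-x_v}A_{uv}\Bigr)=0,
\]
with the signs of~\eqref{eq:four}. The product \(A_{pr}A_{uv}\) has frequency
\(\epsilon_p-\epsilon_r+\epsilon_u-\epsilon_v\), where the \(\epsilon_p\) are the
standard basis vectors of \(\Z_3^6\). Two frequencies give the same character of
\(C\) exactly when they differ by a multiple of \(\one=(1,\dots,1)\).

The shifts of \(\epsilon_i-\epsilon_j+\epsilon_k-\epsilon_l\) by \(\pm\one\) are
\(\epsilon_{i'}+\epsilon_{j'}-\epsilon_i-\epsilon_k\) and
\(\epsilon_j+\epsilon_l-\epsilon_{i'}-\epsilon_{j'}\). Neither occurs, because
\(r\in\{j,j'\}\) and \(p\in\{i,i'\}\). Hence \(A_{ij}A_{kl}=0\) for all distinct
\(i,j,k,l\).

The shifts of \(-\epsilon_i-\epsilon_j-\epsilon_k\) are
\(\epsilon_{i'}+\epsilon_{j'}+\epsilon_l\) and a vector of full support. This class
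gives \(A_{ij}A_{ik}+A_{i'j'}A_{lj'}=0\). For \(Y=A_{ij}A_{ik}\), we obtain
\[
 Y^*Y=-A_{ki}(A_{ji}A_{i'j'})A_{lj'}=0 .
\]
So \(A_{ij}A_{ik}=0\) and, by taking adjoints, \(A_{ki}A_{ji}=0\) for all distinct
\(i,j,k\). Every remaining product \(A_{pr}A_{uv}\) has a frequency supported on at
most two positions, as required.
\end{proof}

\subsection{Matrix units}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:extend}, relation~\eqref{eq:four} holds for all \(x\in G^n\).
Write \(\E_p\) for the average over \(x_p\). It kills any product of the \(B\)'s in
which \(x_p\) occurs in exactly one factor. In Steps~1--3, differently named
indices are distinct. There are enough of them because \(n\geq6\).

\emph{1. Disjoint pairs.}
Apply \((1-\E_k)(1-\E_l)\) to~\eqref{eq:four}. This replaces \(nP_x\) by
\(B_{kl}(x_kx_l^{-1})\). Then apply \(\E_{i'}\E_{j'}\), which leaves
\begin{equation}\label{eq:disjoint}
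 B_{ij}(u)B_{kl}(v)=0\qquad(u,v\in G).
\end{equation}

\emph{2. Overlapping pairs.}
Put \(E^p_{jk}(w)=\E_uB_{jp}(u)B_{pk}(u^{-1}w)\), a function with mean zero. Apply
\((1-\E_k)\E_{i'}\E_{j'}\) to~\eqref{eq:four} and use~\eqref{eq:disjoint}. The
result is
\[
 B_{ij}(x_itx_j^{-1})\bigl[B_{ik}(x_ix_k^{-1})+B_{jk}(x_jx_k^{-1})\bigr]
 =E^{i'}_{jk}(x_jt^{-1}x_k^{-1})+E^{j'}_{ik}(x_itx_k^{-1}).
\]
Substituting \(x_k=1\), \(x_i=v\), \(x_j=w\), and \(t=v^{-1}u^{-1}w\) gives
\[
 B_{ji}(u)\bigl[B_{ik}(v)+B_{jk}(w)\bigr]
 =E^{i'}_{jk}(uv)+E^{j'}_{ik}(u^{-1}w).
\]
Averaging over \(w\) yields \(B_{ji}(u)B_{ik}(v)=E^{i'}_{jk}(uv)\). In particular,
\(E^i_{jk}=E^{i'}_{jk}\). Dropping the superscript, we have
\begin{equation}\label{eq:overlap}
 B_{ji}(u)B_{ik}(v)=E_{jk}(uv),\qquad E_{jk}(u)^*=E_{kj}(u^{-1}).
\end{equation}

\emph{3. Recovering \(B_{ij}\).}
Put \(u=x_ix_j^{-1}\) and \(\Delta(u)=B_{ij}(u)-E_{ij}(u)-E_{ji}(u^{-1})\).
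Average~\eqref{eq:four}, with \(t=1\), over all coordinates except \(x_i,x_j\). Up
to terms independent of \(u\), its four summands contribute
\[
 B_{ij}(u)+B_{ij}(u)^2,\qquad -E_{ji}(u^{-1}),\qquad -E_{ij}(u),\qquad 0 .
\]
So \(B_{ij}(u)^2+\Delta(u)\) is constant. The same average of
\((nP_x)^2=n\cdot nP_x\) shows that
\[
 2B_{ij}(u)+B_{ij}(u)^2+(n-2)\bigl[E_{ij}(u)+E_{ji}(u^{-1})\bigr]-nB_{ij}(u)
 =B_{ij}(u)^2-(n-2)\Delta(u)
\]
is constant. Hence \(\Delta\) is constant. It has mean zero, so
\begin{equation}\label{eq:split}
 B_{ij}(u)=E_{ij}(u)+E_{ji}(u^{-1}).
\end{equation}

\emph{4. The multiplication rule.}
Let \(i\ne j\), \(k\ne l\), and \(j\ne k\). Choose distinct \(p,r\) outside
\(\{i,j,k,l\}\). By~\eqref{eq:overlap} and~\eqref{eq:disjoint},
\[
 E_{ij}(u)E_{kl}(v)=B_{ip}(u)B_{pj}(1)B_{kr}(1)B_{rl}(v)=0 .
\]
Inserting~\eqref{eq:split} into~\eqref{eq:overlap} now gives
\(E_{ij}(u)E_{jk}(v)=E_{ik}(uv)\) for distinct \(i,j,k\). For these indices and any
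\(w\in G\), it follows that
\[
 E_{ij}(u)E_{ji}(v)=E_{ik}(w)E_{kj}(w^{-1}u)E_{ji}(v)
 =E_{ik}(w)E_{ki}(w^{-1}uv).
\]
So this product depends only on \(i\) and \(uv\). Call it \(E_{ii}(uv)\). Writing
each diagonal element as such a product with a fresh middle index, we obtain
\begin{equation}\label{eq:units}
 E_{ij}(u)E_{kl}(v)=\delta_{jk}E_{il}(uv),\qquad E_{ij}(u)^*=E_{ji}(u^{-1})
\end{equation}
for all indices.

\emph{5. Conclusion.}
By~\eqref{eq:split} and~\eqref{eq:units}, \(B_{ij}(u)^2=E_{ii}(1)+E_{jj}(1)\).
Averaging \((nP_x)^2=n\cdot nP_x\) over all of \(G^n\) gives
\(\sum_{i<j}\E_uB_{ij}(u)^2=(n-1)I\). Thus \(\sum_iE_{ii}(1)=I\).

The \(E_{ij}(1)\) are therefore a full system of matrix units. They identify the
space with \(\C^n\otimes\mathcal K\), and~\eqref{eq:units} gives
\(E_{ij}(u)=|i\rangle\langle j|\otimes\pi(u)\) for a unitary representation
\(\pi\). It has no nonzero fixed vector, since \(E_{12}\) has mean zero.
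By~\eqref{eq:quadratic} and~\eqref{eq:split},
\[
 nP_x=\sum_{i,j}|i\rangle\langle j|\otimes\pi(x_ix_j^{-1}).
\]
Finally, \(\rho\) commutes with every \(P_x\). By averaging, it commutes with every
\(B_{ij}(u)\), and hence with every \(E_{ij}(u)\). So \(\rho=(I_n/n)\otimes\rho'\)
with \(\rho'\) commuting with \(\pi\).
\end{proof}

\begin{corollary}[Exact entanglement cost]\label{cor:cost}
Suppose that the parity is even, \(\ell\geq2\), and \(n\notin\{4,8\}\). In a
perfect \(n\)-message protocol, every pure state in any convex decomposition of
the shared state has Schmidt rank divisible by \(n\) and at least \(n\,m(G)\). Its
entanglement entropy is at least \(\log_2(n\,m(G))\). Hence both local dimensions
are at least \(n\,m(G)\), and the entanglement of formation is at least
\(\log_2(n\,m(G))\). One protocol attains both bounds.
\end{corollary}
\begin{proof}
Error probabilities are nonnegative and linear in the shared state. So each
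pure component gives a perfect protocol with the same measurements. Apply
Theorem~\ref{thm:rigid} to it. Each eigenspace of \(\rho'\) is a subrepresentation
of \(\pi\), and so has dimension at least \(m(G)\). Every nonzero eigenvalue of
\(\rho\) therefore has multiplicity divisible by \(n\) and at least \(n\,m(G)\). In
particular, it is at most \(1/(n\,m(G))\). This gives the lower bounds, and the
protocol of Theorem~\ref{thm:coding} attains them.
\end{proof}

\section{Quantum coloring}\label{sec:coloring}

In the \(k\)-coloring game for \(\Omega\), each player receives a vertex and
answers with one of \(k\) colors, without communicating. The answers must agree
on equal vertices and differ on adjacent ones. The quantum chromatic number
\(\chi_{\mathrm q}(\Omega)\) is the least \(k\) for which a finite-dimensional
entangled strategy always wins.

\begin{corollary}[Colors and resources]\label{cor:coloring}
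In odd parity, \(\chi_{\mathrm q}(\Omega)=\chi(\Omega)=2\). In even parity,
\(\chi_{\mathrm q}(\Omega)=n\), and \(\chi(\Omega)=n\) if and only if \(\ell=1\) or
\(n\in\{4,8\}\). In all other even-parity cases, the least local dimension of a
perfect \(n\)-color strategy is \(n\,m(G)\), and its least entanglement of
formation is \(\log_2(n\,m(G))\).
\end{corollary}
\begin{proof}
A perfect strategy gives a source code with the same shared state. Alice sends
her color. Bob, holding \(\{u,v\}\), plays with question \(u\) and declares \(u\)
exactly when the two colors agree. The lower bounds thus follow from
Theorem~\ref{thm:coding} and Corollary~\ref{cor:cost}. In particular, a classical
\(n\)-coloring is a protocol of local dimension one, so it cannot exist in the
range of Corollary~\ref{cor:cost}.

The classical codes of Theorem~\ref{thm:coding} are proper colorings. The
measurements \(\{Q_{x,a}^{\mathsf T}\}_a\) and \(\{Q_{y,a}\}_a\) on the maximally
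entangled state form a perfect \(n\)-color strategy of dimension \(n\,m(G)\).
\end{proof}

For \(G=\Z_2\), the Hadamard coloring game with \(4\mid n\) and \(n\geq12\)
therefore needs local dimension exactly \(n\), and exactly \(\log_2n\) ebits.

\section{Discussion and open problems}\label{sec:discussion}

The group enters the optimal resources in only two ways. Its Sylow
\(2\)-subgroups decide whether two or \(n\) messages are needed, and \(m(G)\) fixes
the entanglement required for \(n\) messages. Nothing lies between the classical
and the entangled regimes: either a deterministic code is optimal, or every
optimal code needs at least \(\log_2n\) ebits.

\paragraph{Allowing more messages.}
Our rigidity proof uses equality in the spectral bound, so it says nothing
about protocols with more than \(n\) messages. How does the least local dimension
fall as the number of messages grows from \(n\) to \(\chi(\Omega)\)?

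\paragraph{Allowing a small error.}
The tradeoff between messages and error raised in~\cite{zeiss} is not addressed
here. A related problem is a robust form of Theorem~\ref{thm:rigid}. How small
must the error be, as a function of \(n\), before an \(n\)-message protocol is
forced to be close to the form described there?

\end{document}
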